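\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[equation]{Remark}
\newtheorem{Question}[equation]{Question}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\D{\mathbb{D}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\cI{\mathcal{I}}
\def\cN{\mathcal{N}}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cK{\mathcal{K}}
\def\ov{\overline}

\begin{document}

\title{On a theorem of Cowen}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Composing the symbol of a Toeplitz operator with two inner functions of the same degree produces unitarily equivalent operators. We prove a converse which requires neither analyticity nor regularity of the symbol. An arbitrary $f\in L^\infty$ is determined, up to this operation, by the joint unitary equivalence class of the four Toeplitz operators with symbols $f$, $f^2$, $|f|^2$, $f|f|^2$. We also find all of their common reducing subspaces, in terms of an inner function and a group of disk automorphisms.

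From this we classify the singular integral operators $f+iS$ with an arbitrary real measurable coefficient, the Toeplitz operators which attain their norm, and the hyponormal Toeplitz operators outside two explicit classes. Examples show that both classes have to be excluded.
\end{abstract}

\maketitle

\section{Introduction}

Let $m$ be normalized Lebesgue measure on the unit circle $\T$, and let $P$ be the orthogonal projection of $L^2=L^2(m)$ onto the Hardy space $H^2$ of the disk $\D$. We write $H^2_-=L^2\ominus H^2$, $P_-=I-P$, and $k_w(z)=(1-\ov w z)^{-1}$. Multiplication by $f$ on $L^2$ is denoted by $M_f$, and for bounded $f$ the Toeplitz operator is $T_f=PM_f|H^2$. The sign $\cong$ between operators stands for unitary equivalence.

By a \emph{symbol} we mean a measurable function $f:\T\to\C$, possibly unbounded, which is not almost everywhere constant. Inner functions are assumed to be nonconstant. The \emph{degree} of an inner function $\phi$ is the dimension, finite or infinite, of $K_\phi=H^2\ominus\phi H^2$. Since $\phi$ carries harmonic measure at $z$ to harmonic measure at $\phi(z)$, the composition $F\circ\phi$ is well defined for every symbol $F$. We write $f\approx g$ if
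\begin{equation}\label{cowen-rel}
f=F\circ\phi,\qquad g=F\circ\psi,\qquad \deg\phi=\deg\psi,
\end{equation}
for some symbol $F$ and some inner functions $\phi,\psi$. Our starting point is the following result.

\begin{Theorem}[Cowen \cite{Cowen82}]\label{cowen}
If $f$ and $g$ are bounded and $f\approx g$, then $T_f\cong T_g$.
\end{Theorem}

The reason is that the decomposition $H^2=\bigoplus_{n\geqslant0}\phi^nK_\phi$ turns $T_{F\circ\phi}$ into a sum of $\deg\phi$ copies of $T_F$. This decomposition does not depend on $F$. Hence the unitary operator in Theorem \ref{cowen} belongs to
\begin{equation}
\cI(f,g):=\{X\in\mathscr B(H^2): XT_{h\circ f}=T_{h\circ g}X\ \text{for all bounded Borel } h:\C\to\C\}.
\end{equation}
We write $\cN(f):=\cI(f,f)$. This is a von Neumann algebra.

The converse of Theorem \ref{cowen} was proved for analytic symbols, under finiteness assumptions on their valence, by Cowen \cite{Cowen82} and Stephenson \cite{Steph}, following the work on commutants in \cite{Thomson,Cowen78}. Aleman, Martin and Ross \cite{AMR} used the Livsic characteristic function to prove it for symmetric Toeplitz operators with real Smirnov symbols and deficiency indices $(1,1)$, and they asked about the other indices. The companion problem of finding the reducing subspaces goes back to Nordgren \cite{Nordgren} (see also \cite{Ball}). Abrahamse \cite{Abr} discovered that automorphic symbols produce reducing subspaces which do not come from inner functions (see also \cite{AB}).

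All of this work concerns analytic symbols, for which one has the eigenvectors $T_f^*k_w=\ov{f(w)}k_w$. For general symbols these are not available, and the converse of Theorem \ref{cowen} is false. For instance, the unitary equivalence class of a self-adjoint Toeplitz operator records only how often the symbol crosses each level \cite{Ism,Ros}. The purpose of this paper is to show that the converse becomes true, for every symbol, once a few products of the symbol are taken into account, and that a single Toeplitz operator often determines those products. Specifically, we will

\begin{enumerate}
\item[(i)] prove that $f\approx g$ if and only if $\cI(f,g)$ contains a unitary operator (Theorem \ref{main}), and that for bounded symbols it is enough to intertwine the Toeplitz operators with symbols $f,f^2,|f|^2,f|f|^2$ (Theorem \ref{four});
\item[(ii)] compute $\cN(f)$ for every symbol, showing that inner functions and automorphy are the only sources of reducing subspaces (Theorem \ref{commutant});
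\item[(iii)] classify the singular integral operators $f+iS$ with real measurable $f$ (Corollary \ref{sio});
\item[(iv)] prove the converse of Theorem \ref{cowen} for hyponormal Toeplitz operators outside two explicit classes (Theorem \ref{hypo}), in each of which it fails (Examples \ref{ex-shift} and \ref{ex-convex});
\item[(v)] prove it for Toeplitz operators which attain their norm and, by the same argument, for Smirnov symbols, which covers the question in \cite{AMR} (Corollary \ref{single}).
\end{enumerate}
We do not classify all individual Toeplitz operators. The cases which remain are indicated at the end of the paper.

Our substitute for eigenvectors is Lemma \ref{continuation}. It implies that, when $X\in\cI(f,g)$, the vector $X^*k_w$ has a pseudocontinuation whose poles are governed by a common level set of two harmonic measures. An averaging argument then shows that every pole comes from a factorization of the symbols.

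Several of our tools are borrowed. The link between pseudocontinuation and the spaces $K_\phi$ is due to Douglas, Shapiro and Shields \cite{DSS}, and the use of high powers of outer functions to continue boundary values is Carleman's. We depend on a theorem of Aleksandrov \cite{Alek}, stated below. Our averaging is in the spirit of Dixmier's construction of the trace. For standard facts about Hardy spaces we refer to \cite{Garnett}.

\section{A model for the symbol}

\subsection{The model}
We need Theorem \ref{cowen} in the following form.

\begin{Proposition}\label{model}
For an inner function $\phi$ there is a unitary operator $W_\phi:L^2\otimes K_\phi\to L^2$ which carries $P\otimes I$ to $P$, and $M_F\otimes I$ to $M_{F\circ\phi}$ for every measurable $F$. In particular it carries $T_F\otimes I$ to $T_{F\circ\phi}$ for every $F\in L^\infty$.
\end{Proposition}

\begin{proof}
Since $\bigcap_{n\geqslant 0}\phi^nH^2=\{0\}$, we have $H^2=\bigoplus_{n\geqslant0}\phi^nK_\phi$ and $L^2=\bigoplus_{n\in\Z}\phi^nK_\phi$. Put $W_\phi(z^n\otimes e)=\phi^ne$. This operator carries $M_z\otimes I$ to $M_\phi$, and so it intertwines all Borel functions of these two unitary operators.
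\end{proof}

\subsection{Primitive symbols}
In this section and in Section \ref{sec-main}, a \emph{subalgebra} of $L^\infty$ or of $L^\infty\oplus L^\infty$ is always unital, self-adjoint and weak-$*$ closed. The Poisson integral of $u$ is denoted by $\widehat u$.

\begin{Theorem}[Aleksandrov \cite{Alek}]\label{alek}
Let $\cA\neq\C$ be a subalgebra of $L^\infty$ such that the conditional expectation onto $\cA$ commutes with $P$. Then $\cA=\{h\circ\phi:h\in L^\infty\}$ for an inner function $\phi$.
\end{Theorem}

\begin{Lemma}\label{pair}
Let $\zeta,w\in\D$ and let $\cE\neq\C$ be a subalgebra of $L^\infty\oplus L^\infty$. Suppose that for every real $(u,v)\in\cE$
\begin{enumerate}
\item $\widehat u(\zeta)=\widehat v(w)$;
\item $(A,A')\in\cE$, where $A,A'$ are the outer functions with $|A|=e^u$, $|A'|=e^v$, $A(\zeta)>0$, $A'(w)>0$.
\end{enumerate}
Then $\cE=\{(h\circ\phi,h\circ\psi):h\in L^\infty\}$, where $\phi,\psi$ are inner and $\phi(\zeta)=\psi(w)=0$.
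\end{Lemma}

\begin{proof}
After composing with disk automorphisms we may take $\zeta=w=0$. Applying (1) to $(|u|^2,|v|^2)$, we see that $\cE$ is the graph of an integral preserving $*$-isomorphism $J$ between two subalgebras $\cA$ and $\cA'$ of $L^\infty$. It extends to a unitary operator between their closures in $L^2$.

For real $(u,v)\in\cE$, condition (2) gives $Je^{t(u+i\widetilde u)}=e^{t(v+i\widetilde v)}$ for $t\in\R$, where $\widetilde u$ is the conjugate function. Differentiate at $t=0$ in $L^2$. It follows that the closure of $\cA$ is invariant under $P$, and that $JP=PJ$ there. Theorem \ref{alek} provides an inner generator $\phi$ of $\cA$, and we can arrange that $\phi(0)=0$. The function $\psi=J\phi$ is unimodular, belongs to $H^2$, and has mean zero. Finally $J(h\circ\phi)=h\circ\psi$, because $J$ is weak-$*$ continuous.
\end{proof}

Call a symbol \emph{primitive} if it is not of the form $G\circ\phi$ with $\phi$ inner and $\deg\phi>1$. Let $\cA_f$ be the smallest subalgebra of $L^\infty$ which contains all bounded functions $h\circ f$ and which contains, along with each real $u$, the outer functions of modulus $e^u$.

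\begin{Proposition}\label{primitive}
A symbol $f$ is primitive if and only if $\cA_f=L^\infty$. Every symbol can be written as $F\circ\phi$ with $F$ primitive and $\phi$ inner.
\end{Proposition}

\begin{proof}
Composition with an inner function $\phi$ is an injective weak-$*$ continuous $*$-homomorphism of $L^\infty$ which preserves invertibility in $H^\infty$. Therefore $\cA_{G\circ\phi}=\cA_G\circ\phi$. By Proposition \ref{model}, the algebra $L^\infty\circ\phi$ is maximal abelian on $L^2$ only when $\deg\phi=1$. So $\cA_f=L^\infty$ implies that $f$ is primitive.

For any $f$, Lemma \ref{pair} applied to $\{(u,u):u\in\cA_f\}$ shows that $\cA_f=L^\infty\circ\phi$ for some inner $\phi$. Then $f=F\circ\phi$ and $\cA_F=L^\infty$. If $f$ is primitive, then $\deg\phi=1$ and $\cA_f=L^\infty$.
\end{proof}

For an automorphism $\gamma$ of $\D$ put $U_\gamma u=(\gamma')^{1/2}\,u\circ\gamma$, with either choice of the square root. This is a unitary operator on $L^2$ which commutes with $P$ and carries $M_h$ to $M_{h\circ\gamma}$. We use the same letter for its restriction to $H^2$. Thus $U_\gamma\in\cN(F)$ whenever $\gamma$ belongs to the group
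$$\Gamma_F:=\{\gamma\in\operatorname{Aut}(\D):F\circ\gamma=F\ \text{a.e.}\}.$$

\section{Examples}

The first example will be used in the proofs. The other two mark the limits of our results. To describe them we recall Cowen's characterization of hyponormality \cite{Cowen88}, in the form given in \cite{NT}: $T_f$ is hyponormal if and only if
\begin{equation}\label{cowen-fn}
f-\kappa\ov f\in H^\infty\quad\text{for some }\kappa\in H^\infty\text{ with }\|\kappa\|_\infty\leqslant1.
\end{equation}
We call any such $\kappa$ a \emph{Cowen function} of $f$. We call $f$ \emph{quadratic} if
\begin{equation}\label{quadratic}
c_2\ov f^{\,2}+c_1\ov f+c_0=0\ \text{ a.e.,\quad for some }c_0,c_1,c_2\in H^\infty\text{ not all zero}.
\end{equation}

\subsection{Symbols with two values}\label{ex-two}
Let $f=c_1\chi_E+c_2\chi_{\T\setminus E}$. The analytic function with real part $\widehat{\chi_E}$ maps $\D$ into the strip $0<\Re z<1$, and its boundary values lie on the edges. Following it with a fixed conformal map of the strip onto $\D$, we get an inner function $\phi$ with $\chi_E=\chi_I\circ\phi$, where $I$ is a fixed arc. So $f=F\circ\phi$, with $F=c_1\chi_I+c_2\chi_{\T\setminus I}$.

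Transfer $H^2$ to the strip $0<\Im z<\pi$ so that $I$ becomes the real axis, and take Fourier transforms. Then $H^2$ becomes $L^2(\R,(1+e^{-2\pi s})ds)$ and $T_{\chi_I}$ becomes multiplication by the injective function $(1+e^{-2\pi s})^{-1}$. The group $\Gamma_F$ consists of the translations of the strip, and the $U_\gamma$ become, up to sign, the multiplications by $e^{its}$. Hence
$$\cN(F)=\{U_\gamma:\gamma\in\Gamma_F\}''\cong L^\infty(\R).$$
As this algebra is abelian, Proposition \ref{model} shows that $F$ is primitive.

\subsection{A weighted shift}\label{ex-shift}
Let $0<q<1$, let $\sigma$ map $\D$ conformally onto the interior of the ellipse with vertices $\pm(1-q)$ and $\pm i(1+q)$, and put $f=(\sigma+q\ov\sigma)/(1-q^2)$. Then $f$ is a homeomorphism of $\T$, and the constant $q$ is a Cowen function of $f$. Cowen and Long \cite{CL} proved that $T_f$ is unitarily equivalent to the weighted shift with weights $(1-q^{2n+2})^{1/2}$. Consequently $T_{\lambda f}\cong T_f$ for all $\lambda\in\T$.

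An injective symbol is primitive, so $\lambda f\approx f$ means that $f^{-1}\circ(\lambda f)$ is a disk automorphism. If this held for every $\lambda$, these automorphisms would form a compact group, and we could assume that they are rotations. Then $f$ would be a constant multiple of $z$ or $\ov z$, which contradicts the formula for the weights. So $\lambda f\not\approx f$ for some $\lambda$.

\subsection{Convex curves}\label{ex-convex}
Let $\Omega$ be a triangle whose corners have been rounded by circular arcs tangent to the sides, and let $p$ be an interior point of one of these arcs. Define $f_p(e^{2i\theta})$ to be the second point at which the line $p+e^{i\theta}\R$ meets $\partial\Omega$ (or $p$ itself, for the tangent line). Then $f_p$ is an orientation preserving homeomorphism of $\T$ onto $\partial\Omega$, and
\begin{equation}\label{pencil}
f_p-p=z\,\ov{(f_p-p)}.
\end{equation}
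So $z$ is a Cowen function of $f_p$. On the three arcs which are mapped to straight segments, \eqref{pencil} shows that $\ov{f_p}$ agrees with three different rational functions. By the uniqueness theorem, a relation \eqref{quadratic} would have all three as roots. Hence $f_p$ is not quadratic.

We claim that \emph{all the operators $T_{f_p}$ are unitarily equivalent}. For $T=T_{f_p-p}$, \eqref{pencil} gives $T=T^*T_z$, and so $T^*T-TT^*=T^*(I-T_zT_z^*)T$ is positive and has rank at most one. In particular $\ker T\subset\ker T^*$, and $T$ is injective by Coburn's lemma. Suppose that $\mathcal M$ reduces $T$ and that $T|\mathcal M$ is normal. Then $\ker T^*\perp\mathcal M$, and $T|\mathcal M=T^*V$ for a unitary operator $V$ on $\mathcal M$. For $x\in\mathcal M$ we have $T_zx-Vx\in\ker T^*$ and $\|T_zx\|=\|Vx\|$, whence $T_zx=Vx$. Thus $z\mathcal M=\mathcal M$ and $\mathcal M=\{0\}$.

A hyponormal operator with rank one self-commutator and no normal summand is determined up to unitary equivalence by its principal function, which equals minus the Fredholm index off the essential spectrum \cite{Pincus,MP}. For $T_{f_p}$ this function is $\chi_\Omega$ almost everywhere, and the claim follows.

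On the other hand $f_p\not\approx f_{p'}$ when $p\neq p'$. Otherwise $f_p=f_{p'}\circ\gamma$ for an automorphism $\gamma$. Solving \eqref{pencil} together with $f_p-p'=\gamma\cdot\ov{(f_p-p')}$ would show that $f_p$ is rational. But a rational function which maps an arc of $\T$ into a line maps all of $\T$ into that line.

\section{The main results}\label{sec-main}

Our first theorem says that the coincidences in the last two examples disappear when all functions of the symbol are considered at once.

\begin{Theorem}\label{main}
For arbitrary symbols $f$ and $g$ the following are equivalent:
\begin{enumerate}
\item $f\approx g$.
\item There is a unitary operator $W$ on $L^2$ with $WP=PW$ and $WM_f=M_gW$.
\item $\cI(f,g)$ contains a unitary operator.
\end{enumerate}
\end{Theorem}

The second describes the reducing subspaces. As usual, $L(\Gamma)$ denotes the von Neumann algebra generated by the regular representation of $\Gamma$.

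\begin{Theorem}\label{commutant}
Let $f=F\circ\phi$ with $F$ primitive and $\phi$ inner. Then $W_\phi$ identifies $\cN(f)$ with
$$\{U_\gamma:\gamma\in\Gamma_F\}''\,\ov\otimes\,\mathscr B(K_\phi)\cong L(\Gamma_F)\,\ov\otimes\,\mathscr B(K_\phi).$$
If $f$ takes only two values, then $\Gamma_F\cong\R$. Otherwise $\Gamma_F$ is a discrete free group, possibly trivial.
\end{Theorem}

Both theorems can be read as statements about a single classical operator. Let $S=2P-I$, and for a real symbol $f$ let $C_f=M_f+iS$, that is,
$$(C_fu)(z)=f(z)u(z)+\frac1\pi\,\mathrm{p.v.}\!\int_\T\frac{u(\xi)}{\xi-z}\,d\xi .$$

\begin{Corollary}\label{sio}
For real symbols, $C_f\cong C_g$ if and only if $f\approx g$. The map $\mathcal M\mapsto\mathcal M\cap H^2$ is a bijection from the reducing subspaces of $C_f$ onto the ranges of the projections in $\cN(f)$. In particular, $C_f$ is irreducible if and only if $f$ is primitive and $\Gamma_f$ is trivial.
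\end{Corollary}

The proofs occupy the rest of this section. We begin with some terminology. Let $Z\subset\D$ satisfy the Blaschke condition, and let $B_Z$ be the Blaschke product with simple zeros on $Z$ (with $B_\emptyset=1$). A bounded functional $\Lambda$ on $H^2$ is \emph{carried by} $Z$ if it annihilates $B_ZH^2$. Its \emph{coefficient} at $\zeta\in Z$ is then the unique number $[\Lambda]_\zeta$ such that
\begin{equation}\label{coef}
\Lambda(u)=[\Lambda]_\zeta\,u(\zeta)\quad\text{for all }u\in H^2\text{ which vanish on }Z\setminus\{\zeta\}.
\end{equation}
If the coefficients vanish off a set $Z_0\subset Z$, then $\Lambda$ is carried by $Z_0$. Indeed, $\Lambda$ annihilates $B_ZH^2$ and each $B_{Z\setminus\{\zeta\}}H^2$ with $\zeta\notin Z_0$, and these spaces span $B_{Z_0}H^2$ by Beurling's theorem.

Let $E_1,E_2\subset\T$ be disjoint measurable sets. Put $\chi=(\chi_{E_1},\chi_{E_2})$ and $\omega=\widehat\chi:\D\to\R^2$. For $t\in\Z^2$ let $A_t$ be an outer function with $|A_t|=e^{t\cdot\omega}$ in $\D$. It is invertible in $H^\infty$. Call $c\in\R^2$ \emph{regular} for $\omega$ if
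\begin{enumerate}
\item[(R1)] $c\notin\{(0,0),(1,0),(0,1)\}$ and $c$ is not a critical value of $\omega$;
\item[(R2)] $\omega^{-1}(c)$ satisfies the Blaschke condition;
\item[(R3)] $\liminf_{r\to1}\int|\omega(r\xi)-c|^{-1}\,dm(\xi)<\infty$.
\end{enumerate}

\begin{Lemma}\label{continuation}
Almost every $c\in\R^2$ is regular. If $c$ is regular and a functional $\Lambda$ satisfies
\begin{equation}\label{growth}
|\Lambda(A_tu)|\leqslant Ce^{t\cdot c}\|u\|,\qquad t\in\Z^2,\ u\in H^2,
\end{equation}
then $\Lambda$ is carried by $\omega^{-1}(c)$.
\end{Lemma}

\begin{proof}
Sard's theorem takes care of (R1). For (R2), the area formula and the Littlewood--Paley identity give
$$\int_{\R^2}\sum_{\omega(z)=c}(1-|z|)\,dc=\int_\D(1-|z|)\,|\det D\omega|\,dA\leqslant\int_\D(1-|z|)\,|D\omega|^2\,dA<\infty.$$
Since $1/|c|$ is locally integrable, the integral in (R3) has a bounded mean, uniformly in $r$, over any bounded set of $c$'s. Fatou's lemma now gives (R3) almost everywhere.

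Fix a regular $c$ and put $Z=\omega^{-1}(c)$. Write $\Lambda(u)=\int zuy\,dm$ with $y\in L^2$. The norm of such a functional is $\|P_-y\|$, and our goal is to show that $B_Zy\in H^2$. Put $G_t=A_t^{-1}P(A_ty)\in H^2$. Then \eqref{growth} says that
\begin{equation}\label{approx}
\|A_t(y-G_t)\|\leqslant Ce^{t\cdot c}.
\end{equation}
Let $d$ run through the four unit vectors of $\Z^2$. By \eqref{approx} at $t$ and $t+d$, the functions $q_{t,d}=e^{-t\cdot c}A_t(G_{t+d}-G_t)$ form a bounded set in $H^2$. Moreover,
\begin{equation}\label{step}
|G_{t+d}(z)-G_t(z)|=e^{-t\cdot(\omega(z)-c)}\,|q_{t,d}(z)|,\qquad z\in\D.
\end{equation}

\emph{The continuation.} The four open sets $\Omega_d=\{z:d\cdot(\omega(z)-c)>0\}$ cover $\D\setminus Z$. By \eqref{step}, the sequence $G_{nd}$ converges locally uniformly on $\Omega_d$ as $n\to\infty$. If $z\in\Omega_d\cap\Omega_{d'}$ and $d\neq d'$, then $d\perp d'$. Join $nd$ to $nd'$ by the lattice path of $2n$ steps through $nd+nd'$. On this path $t\cdot(\omega(z)-c)\geqslant n\varepsilon$, where $\varepsilon>0$ does not depend on $n$. So \eqref{step} gives $G_{nd}(z)-G_{nd'}(z)\to0$. The four limits therefore define one analytic function $G$ on $\D\setminus Z$.

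\emph{Its size.} Put $\delta(z)=\max_dd\cdot(\omega(z)-c)$. This is bounded and comparable to $|\omega(z)-c|$. With the maximizing $d$,
\begin{equation}\label{size}
|G(z)|\leqslant|G_0(z)|+\sum_{n\geqslant0}e^{-n\delta(z)}|q_{nd,d}(z)|.
\end{equation}
The right side is at most $C_1\|k_z\|/\delta(z)$. By (R1), $G$ has at most simple poles on $Z$, and so $B_ZG$ is analytic in $\D$. Denote radial maximal functions by a star, and put
$$Q=G_0^*+\sum_d\sum_{n\geqslant0}(n+1)^{-2}q_{nd,d}^*\in L^2.$$
Then $|q_{nd,d}(r\xi)|\leqslant(n+1)^2Q(\xi)$, and \eqref{size} gives $|G(r\xi)|\leqslant C_2\,Q(\xi)\,\delta(r\xi)^{-3}$. Hence
$$\int|(B_ZG)(r\xi)|^{1/6}\,dm\leqslant C_3\Big(\int Q^{1/3}\,dm\Big)^{1/2}\Big(\int\delta(r\xi)^{-1}\,dm\Big)^{1/2}.$$
The left side increases with $r$, so (R3) shows that $B_ZG\in H^{1/6}$.

\emph{Its boundary values.} By (R1), the sets $S_d=\{\xi\in\T:d\cdot(\chi(\xi)-c)>0\}$ cover $\T$. On $S_d$ the quantity $d\cdot(\chi-c)$ is bounded away from zero. So \eqref{approx} shows that $G_{nd}\to y$ exponentially fast in $L^2(S_d)$, and hence almost everywhere on $S_d$. For almost every $\xi\in S_d$ we also have $Q(\xi)<\infty$ and $\omega(r\xi)\to\chi(\xi)$. By \eqref{step}, $G_{nd}(r\xi)\to G(r\xi)$ uniformly for $r$ near $1$. Thus $G$ has radial limit $y$ almost everywhere.

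The function $B_ZG\in H^{1/6}$ has boundary values $B_Zy\in L^2$. By Smirnov's theorem, $B_Zy\in H^2$.
\end{proof}

The next lemma is the source of the estimate \eqref{growth}. For a subalgebra $\cE$ of $L^\infty\oplus L^\infty$, put
$$\cI(\cE)=\{X\in\mathscr B(H^2):XT_u=T_vX\text{ for all }(u,v)\in\cE\}.$$
The map $u\mapsto T_u$ is continuous from the weak-$*$ topology to the weak operator topology. Hence $\cI(f,g)=\cI(\cE_0)$, where $\cE_0$ is generated by the pairs $(h\circ f,h\circ g)$.

\begin{Lemma}\label{twist}
Let $(u,v)\in\cE$ be real, and let $A,A'$ be outer functions with $|A|=e^u$ and $|A'|=e^v$. Then
$$\alpha(X):=T_{A'}^{-1}XT_A$$
maps $\cI(\cE)$ isometrically onto itself. Every fixed point of $\alpha$ in $\cI(\cE)$ belongs to $\cI(\cE')$, where $\cE'$ is generated by $\cE$ and $(A,A')$.
\end{Lemma}

\begin{proof}
The inverse of $T_{|A|^{-2}}$ is $T_AT_A^*$. So $XT_AT_A^*=T_{A'}T_{A'}^*X$ for $X\in\cI(\cE)$, that is,
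\begin{equation}\label{twoforms}
\alpha(X)=T_{A'}^*X(T_A^*)^{-1}.
\end{equation}
For $(p,q)\in\cE$ it follows that
$$\alpha(X)T_p=T_{A'}^*XT_{p|A|^{-2}}T_A=T_{A'}^*T_{q|A'|^{-2}}XT_A=T_q\,\alpha(X).$$
By \eqref{twoforms} again, $\alpha(X)^*\alpha(X)=T_A^{-1}X^*XT_A$. Comparing spectral radii, we get $\|\alpha(X)\|=\|X\|$. The pair $(1/A,1/A')$ gives the inverse of $\alpha$.

A fixed point satisfies $XT_A=T_{A'}X$ and $XT_A^*=T_{A'}^*X$. It therefore intertwines the Toeplitz operators with symbols $\ov A^{\,j}pA^l$ and $\ov{A'}^{\,j}qA'^{\,l}$, for $j,l\geqslant0$. These pairs span a weak-$*$ dense subspace of $\cE'$.
\end{proof}

Now suppose that $g$ takes more than two values. Choose disjoint Borel sets $V_1,V_2\subset\C$ such that $g^{-1}(V_1)$, $g^{-1}(V_2)$ and the complement of their union all have positive measure. Let $\omega_f$ and $\omega_g$ be the maps $\omega$ built from the sets $f^{-1}(V_j)$ and $g^{-1}(V_j)$.

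The Jacobian of $\omega_g=(\omega_1,\omega_2)$ is real analytic. If it vanished identically, the meromorphic function $\partial\omega_1/\partial\omega_2$ would be real, hence constant, and $1,\omega_1,\omega_2$ would be linearly dependent. This is not so. Thus $\omega_g$ pulls null sets back to null sets.

Call $w\in\D$ \emph{good} if $\omega_g(w)$ is regular for $\omega_f$. By Lemma \ref{continuation}, almost every $w$ is good. Let $X\in\cI(f,g)$, and let $A_t,A_t'$ be outer with moduli $e^{t\cdot\omega_f},e^{t\cdot\omega_g}$. Lemma \ref{twist} gives
$$|(XA_tu)(w)|=|A_t'(w)|\,|(\alpha(X)u)(w)|\leqslant e^{t\cdot\omega_g(w)}\|X\|\,\|k_w\|\,\|u\|.$$
So for good $w$ the functional $u\mapsto(Xu)(w)$ is carried by
$$Z(w):=\{\zeta\in\D:\omega_f(\zeta)=\omega_g(w)\}.$$
Denote its coefficients by $c_X(\zeta,w)$. They are linear in $X$ and continuous in the weak operator topology. If they all vanish, then $X=0$. For any map $\alpha$ from Lemma \ref{twist} with $\cE\supset\cE_0$, and $X\in\cI(\cE)$, \eqref{coef} gives
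\begin{equation}\label{eigen}
c_{\alpha(X)}(\zeta,w)=\frac{A(\zeta)}{A'(w)}\,c_X(\zeta,w).
\end{equation}

\begin{Lemma}\label{factor}
If $X\in\cI(f,g)$ and $c_X(\zeta,w)\neq0$, then $f=F\circ\phi$ and $g=F\circ\psi$, where $F$ is a symbol and $\phi,\psi$ are inner functions with $\phi(\zeta)=\psi(w)=0$.
\end{Lemma}

\begin{proof}
The set
$$\mathcal C=\{Y\in\cI(f,g):\|Y\|\leqslant\|X\|,\ c_Y(\zeta,w)=c_X(\zeta,w)\}$$
is convex, and it is compact in the weak operator topology. By compactness and Zorn's lemma, there is a maximal subalgebra $\cE\supset\cE_0$ for which $\mathcal C\cap\cI(\cE)$ is not empty. Pick $Y$ in this intersection.

Let $(u,v)\in\cE$ be real, and normalize the outer functions in Lemma \ref{twist} by $A(\zeta)=e^{\widehat u(\zeta)}$ and $A'(w)=e^{\widehat v(w)}$. The operators $\alpha^n(Y)$, $n\in\Z$, all have the same norm. Hence \eqref{eigen} forces $\widehat u(\zeta)=\widehat v(w)$. Consequently $\alpha$ is a continuous affine map of $\mathcal C\cap\cI(\cE)$ into itself. By the Markov--Kakutani theorem it has a fixed point. Lemma \ref{twist} and maximality give $(A,A')\in\cE$.

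Thus Lemma \ref{pair} applies to $\cE$. Since $\cE$ contains the pair $\big(f/(1+|f|),\,g/(1+|g|)\big)$, we obtain the desired factorization.
\end{proof}

\begin{Lemma}\label{trace}
Let $F$ be a primitive symbol with more than two values, and put $\Gamma=\Gamma_F$. Then $\Gamma$ is discrete and free, and $\cN(F)=\{U_\gamma:\gamma\in\Gamma\}''$. This algebra has a faithful normal tracial state $\tau$ with $\tau(U_\gamma)=0$ for $\gamma\neq\mathrm{id}$.
\end{Lemma}

\begin{proof}
We use the notation above with $f=g=F$.

\emph{The group.} Suppose that some $\gamma\in\Gamma\setminus\{\mathrm{id}\}$ fixes a point of $\D$. We may assume that $\gamma(z)=\lambda z$. The Fourier coefficients of $F/(1+|F|)$ then vanish off $\{n:\lambda^n=1\}$. So $F$ is constant or a function of $z^n$ with $n\geqslant2$, which is excluded. Thus $\Gamma$ acts freely.

Since $\omega_F\circ\gamma=\omega_F$, the group preserves the set of good points and each set $Z(w)$. So the orbit of a good point is a Blaschke set, and $\Gamma$ is discrete. The Riemann surface $\D/\Gamma$ carries a nonconstant bounded harmonic function. It is therefore not compact, and its fundamental group $\Gamma$ is free.

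\emph{The support of the coefficients.} If $c_X(\zeta,w)\neq0$, then the inner functions in Lemma \ref{factor} have degree one. So $\gamma=\phi^{-1}\circ\psi$ belongs to $\Gamma$, and $\zeta=\gamma(w)$.

\emph{The diagonal coefficients.} Fix $X\in\cN(F)$. Let $\mathcal C$ be the set of $Y\in\cN(F)$ such that $\|Y\|\leqslant\|X\|$ and $c_Y(w,w)=c_X(w,w)$ for all good $w$. Among the subalgebras $\cA$ of $L^\infty$ which contain the bounded functions of $F$, choose a maximal one for which some $Y\in\mathcal C$ commutes with every $T_u$, $u\in\cA$.

For real $u\in\cA$ apply Lemma \ref{twist} with $v=u$ and $A'=A$. By \eqref{eigen}, $\alpha$ preserves all diagonal coefficients. The fixed point argument used in Lemma \ref{factor} shows that $A\in\cA$. Hence $\cA\supset\cA_F=L^\infty$, and $\mathcal C$ contains a scalar operator $\tau(X)I$. We conclude that
$$c_X(w,w)=\tau(X)\ \text{ for all good }w,\qquad|\tau(X)|\leqslant\|X\|,\qquad\tau(I)=1.$$
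So $\tau$ is a state on $\cN(F)$, and it is continuous in the weak operator topology.

\emph{The algebra.} For $\gamma\in\Gamma$ and good $w$, the definition \eqref{coef} gives
$$c_{U_\gamma X}(w,w)=\gamma'(w)^{1/2}\,c_X(w,\gamma(w))=c_{XU_\gamma}(\gamma(w),\gamma(w)).$$
Therefore $\tau(U_\gamma X)=\tau(XU_\gamma)$. In view of the support of the coefficients, we also get
\begin{equation}\label{total}
\tau(U_\gamma X)=0\text{ for all }\gamma\in\Gamma\quad\Longrightarrow\quad X=0.
\end{equation}
By \eqref{total} and the Cauchy--Schwarz inequality, $\tau$ is faithful. Taking $X=I$ gives $\tau(U_\gamma)=0$ for $\gamma\neq\mathrm{id}$.

Let $\mathcal L=\{U_\gamma:\gamma\in\Gamma\}''$. By continuity, $\tau(LX)=\tau(XL)$ for $L\in\mathcal L$ and $X\in\cN(F)$. If $X\geqslant0$, then $\tau(XL^*L)=\tau(LXL^*)$ lies between $0$ and $\|X\|\tau(L^*L)$. The Radon--Nikodym theorem for the trace $\tau|\mathcal L$ provides $X_0\in\mathcal L$ with $\tau(XL)=\tau(X_0L)$ for all $L\in\mathcal L$. By \eqref{total}, $X=X_0$. Thus $\cN(F)=\mathcal L$.
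\end{proof}

\begin{proof}[Proof of Theorem \ref{commutant}]
By Proposition \ref{model}, $W_\phi$ identifies $\cN(f)$ with $\cN(F)\,\ov\otimes\,\mathscr B(K_\phi)$. The case of two values is Example \ref{ex-two}. Otherwise we apply Lemma \ref{trace}. Since $\Gamma_F$ is free, the signs can be chosen so that $\gamma\mapsto U_\gamma^{-1}$ is a representation. The values of the faithful normal trace $\tau$ then show that it generates a copy of $L(\Gamma_F)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{model} gives $(1)\Rightarrow(2)$, and restriction to $H^2$ gives $(2)\Rightarrow(3)$.

Let $U\in\cI(f,g)$ be unitary. Then $h\circ f=0$ if and only if $h\circ g=0$. So either $f$ and $g$ take the same two values, or both take more than two. In the first case use Example \ref{ex-two}. In the second case some coefficient of $U$ is nonzero, and we use Lemma \ref{factor} followed by Proposition \ref{primitive}. Either way, $f=F\circ\phi$ and $g=F\circ\psi$ with one primitive $F$, and $\cN(F)$ has a normal tracial state $\tau$.

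With respect to orthonormal bases of $K_\phi$ and $K_\psi$, the unitary operator $W_\psi^*UW_\phi$ from $H^2\otimes K_\phi$ to $H^2\otimes K_\psi$ is a matrix $(U_{ij})$ with entries in $\cN(F)$. Hence
\[\deg\phi=\sum_j\sum_i\tau(U_{ij}^*U_{ij})=\sum_i\sum_j\tau(U_{ij}U_{ij}^*)=\deg\psi.\qedhere\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{sio}]
Since $C_f^*=M_f-iS$, a unitary operator carries $C_f$ to $C_g$ exactly when it satisfies condition (2) of Theorem \ref{main}. For the same reason, the reducing subspaces of $C_f$ are the ranges of the projections in $\{M_f,P\}'$.

Restriction to $H^2$ is a normal $*$-homomorphism from $\{M_f,P\}'$ to $\cN(f)$. It is onto, because the generators in Theorem \ref{commutant} act on all of $L^2\otimes K_\phi$. To see that it is injective, choose $E=f^{-1}(V)$ with $0<m(E)<1$. An operator in the kernel vanishes on $\chi_EH^2$ and on $\chi_{\T\setminus E}H^2$. These spaces are dense in $L^2(E)$ and $L^2(\T\setminus E)$.
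\end{proof}

\section{Symbols of bounded type}

We now reduce the infinitely many conditions which define $\cI(f,g)$ to four.

\begin{Theorem}\label{four}
Let $f,g$ be bounded symbols, and let $U$ be a unitary operator on $H^2$ which carries
$$T_f,\ T_{f^2},\ T_{|f|^2},\ T_{f|f|^2}\quad\text{to}\quad T_g,\ T_{g^2},\ T_{|g|^2},\ T_{g|g|^2},$$
respectively. Then $U\in\cI(f,g)$. Consequently such a $U$ exists if and only if $f\approx g$, and the common reducing subspaces of the first four operators are the ranges of the projections in $\cN(f)$.
\end{Theorem}

For real symbols the list is $T_f,T_{f^2},T_{f^3}$. For unimodular symbols it is $T_f,T_{f^2}$, and Example \ref{ex-shift} shows that $T_{f^2}$ cannot be omitted.

The difficult case is that of symbols of \emph{bounded type}, that is, quotients of two $H^\infty$ functions. For any symbol $f$, let $Z_f$ be multiplication by $f$ on the domain $\{u\in H^2:fu\in H^2\}$. This domain is nonzero exactly when $f$ is of bounded type. In that case we can write
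\begin{equation}\label{canonical}
f=b/a,\qquad a,b\in H^\infty,\qquad|a|^2+|b|^2=1\ \text{a.e.},
\end{equation}
where $a$ and $b$ have no common inner factor. The domain of $Z_f$ is then $aH^2$. Indeed, if $u$ and $fu$ lie in $H^2$, then $v=u/a=\ov au+\ov bfu$ lies in $L^2$. Since $av,bv\in H^2$ and $a,b$ are coprime, $v\in H^2$. For $f$ in the Smirnov class $N^+$, the function $a$ is outer and $Z_f$ is the Toeplitz operator $T_f$ of \cite{Sarason,AMR}.

\begin{Proposition}\label{bt}
If $f,g$ are of bounded type and a unitary operator $U$ carries $Z_f$ to $Z_g$, then $U\in\cI(f,g)$.
\end{Proposition}

We need a variant of Rudin's generalization of Frostman's theorem \cite{Rudin}.

\begin{Lemma}\label{frostman}
With $a,b$ as in \eqref{canonical}, for almost every $\lambda\in\C$ the function $b-\lambda a$ has only simple zeros and no singular inner factor.
\end{Lemma}

\begin{proof}
Multiple zeros occur only for the countably many critical values of the meromorphic function $f$. The total mass of the singular measure of $b-\lambda a$ is
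$$s(\lambda)=\int\log|b-\lambda a|\,dm-\lim_{r\to1}\int\log|(b-\lambda a)(r\xi)|\,dm(\xi)\geqslant0.$$
Fix $t>0$ and put $v=\log\max(|b|,t|a|)$. The least harmonic majorant of $v$ is the Poisson integral of a measure $\mu$. By Jensen's formula and monotone convergence, the mean of $s$ over $|\lambda|=t$ equals $\int v\,dm-\mu(\T)$.

If $\nu_a,\nu_b$ are the singular measures of $a,b$, then $\mu\geqslant\log|b|\,dm-\nu_b$ and $\mu\geqslant\log(t|a|)\,dm-\nu_a$. Since $\nu_a\perp\nu_b$, it follows that $\mu\geqslant v\,dm$. So $s=0$ almost everywhere on each circle $|\lambda|=t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bt}]
Write $f=b/a$ and $g=b'/a'$ as in \eqref{canonical}. The map $u\mapsto(au,bu)$ is an isometry of $H^2$ onto the graph of $Z_f$. So there is a unitary operator $U_1$ with
$$U(au)=a'U_1u,\qquad U(bu)=b'U_1u.$$
From $b'U_1(au)=U(abu)=a'U_1(bu)$, and the same identity for the inverses, we see that $U_1$ again carries $Z_f$ to $Z_g$. Iterating, we get unitary operators $U_n$, each carrying $Z_f$ to $Z_g$, with
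\begin{equation}\label{iterate}
U(a^{n-j}b^ju)=a'^{\,n-j}b'^{\,j}\,U_nu,\qquad0\leqslant j\leqslant n.
\end{equation}
Taking inner products in \eqref{iterate} shows that $U_nT_{h\circ f}=T_{h\circ g}U_n$ for all $h$ in the span of the functions $z^j\ov z^{\,l}(1+|z|^2)^{-n}$, $0\leqslant j,l\leqslant n$. These spans increase with $n$, and by the Stone--Weierstrass theorem their union is dense in $C(\C\cup\{\infty\})$. Hence every weak limit of a subsequence of $(U_n)$ belongs to $\cI(f,g)$. We will show that $U$ is such a limit.

Choose a countable dense set $\Theta\subset\C$ of numbers for which the conclusion of Lemma \ref{frostman} holds for both $f$ and $g$. For $\lambda\in\Theta$ put $Z=\{\zeta\in\D:f(\zeta)=\lambda\}$ and $Z'=\{w\in\D:g(w)=\lambda\}$. Note that $a$ has no zeros on $Z$ and $a'$ has none on $Z'$. If $w\in Z'$, the functional $u\mapsto(U_nu)(w)$ annihilates $(b-\lambda a)H^2$, and so it is carried by $Z$. By \eqref{iterate}, its coefficients satisfy
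$$c_n(\zeta,w)=\big(a(\zeta)/a'(w)\big)^n\,c_0(\zeta,w),$$
where $U_0=U$. They are bounded in $n$, so $c_0(\zeta,w)=0$ whenever $|a(\zeta)|>|a'(w)|$. The same statements hold for $U_n^*$, with the roles of $f$ and $g$ exchanged.

Only countably many quotients $a(\zeta)/a'(w)$ occur as $\lambda$ runs through $\Theta$. By recurrence in a compact group, there are $n_j\to\infty$ such that the $n_j$-th powers of all the unimodular ones tend to $1$. Passing to a subsequence, assume that $U_{n_j}\to Y$ weakly, and put $R=U-Y$.

Fix $\lambda\in\Theta$. Let $\cK_t$ and $\cK_{t-}$ be the closed spans of the kernels $k_\zeta$, $\zeta\in Z$, with $|a(\zeta)|\leqslant t$ and $|a(\zeta)|<t$, respectively. Define $\cK'_t$ and $\cK'_{t-}$ in the same way from $Z'$ and $a'$. The coefficients of $u\mapsto(Ru)(w)$ vanish whenever $|a(\zeta)|\geqslant|a'(w)|$, and symmetrically for $R^*$. Therefore
$$R^*\cK'_t\subset\cK_{t-},\qquad R\,\cK_t\subset\cK'_{t-}.$$
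For $y\in\cK_t'\ominus\cK'_{t-}$ it follows that $\|R^*y\|^2=\langle y,RR^*y\rangle=0$.

The spaces $\cK_t'\ominus\cK'_{t-}$ span $\cK'_1$. To see this, fix $z\in\D\setminus Z'$. The squared norm of the projection of $k_z$ onto $\cK_t'$ is
$$\|k_z\|^2\big(1-e^{-J(t)}\big),\qquad J(t)=\sum_{w\in Z',\ |a'(w)|\leqslant t}\log\Big|\frac{1-\ov wz}{z-w}\Big|^2.$$
This is a pure jump function of $t$, and its jumps are the squared norms of the projections of $k_z$ onto the spaces $\cK_t'\ominus\cK'_{t-}$. So the projection of $k_z$ onto $\cK_1'$ lies in their sum, and such kernels span $H^2$.

Thus $R^*k_w=0$ whenever $g(w)\in\Theta$. These points are dense in $\D$, and so $U=Y\in\cI(f,g)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{four}]
The hypothesis is equivalent to the identity
\begin{equation}\label{form}
\langle f(u+fv),u'+fv'\rangle=\langle g(Uu+gUv),Uu'+gUv'\rangle,\qquad u,v,u',v'\in H^2.
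\end{equation}
It also gives $\|u+fv\|=\|Uu+gUv\|$. In particular $U$ carries $Z_f$ to $Z_g$. If their domains are nonzero, we apply Proposition \ref{bt}.

Suppose that the domains are zero. If $y\perp H^2+fH^2$, then $\ov{zy}$ belongs to the domain of $Z_f$. So $H^2+fH^2$ is dense in $L^2$, and so is $H^2+gH^2$. The map $u+fv\mapsto Uu+gUv$ extends to a unitary operator $W$ on $L^2$ which agrees with $U$ on $H^2$. By \eqref{form}, $WM_f=M_gW$. Hence $U\in\cI(f,g)$.

The remaining assertions follow from Theorem \ref{main}, and from the case $g=f$, $U=2Q-I$, where $Q$ is a reducing projection.
\end{proof}

Proposition \ref{bt} also applies directly to some individual Toeplitz operators.

\begin{Corollary}\label{single}
Suppose that either
\begin{enumerate}
\item $f,g$ are bounded symbols and $T_f$ attains its norm, or
\item $f,g\in N^+$ are nonconstant.
\end{enumerate}
Then $T_f\cong T_g$ if and only if $f\approx g$, and the reducing subspaces of $T_f$ are the ranges of the projections in $\cN(f)$.
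\end{Corollary}

\begin{proof}
In case (1) assume that $\|f\|_\infty=1$. As observed in \cite{BD}, a nonzero $u\in H^2$ satisfies $\|T_fu\|=\|u\|$ if and only if $|f|=1$ a.e.\ and $fu\in H^2$. So $Z_f$ is the restriction of $T_f$ to the vectors at which it attains its norm, and a unitary operator which carries $T_f$ to $T_g$ carries $Z_f$ to $Z_g$. In case (2), $T_f=Z_f$ and $T_g=Z_g$. Now use Proposition \ref{bt} and Theorem \ref{main}. Conversely, the operator $W$ of Theorem \ref{main} restricts to a unitary equivalence in both cases.
\end{proof}

\begin{Remark}
In case (2) the function $F$ in \eqref{cowen-rel} belongs to $N^+$, since Proposition \ref{model} shows that $Z_F$ is densely defined. It is real on $\T$ if $f$ is. So the symmetric Toeplitz operators of \cite{AMR} are classified by \eqref{cowen-rel} for all deficiency indices.
\end{Remark}

\section{Hyponormal Toeplitz operators}

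In this last section we show that a hyponormal Toeplitz operator usually determines the other three operators in Theorem \ref{four}. Recall the definitions \eqref{cowen-fn} and \eqref{quadratic}.

\begin{Theorem}\label{hypo}
Let $f,g$ be bounded symbols. Suppose that $T_f$ is hyponormal, with a Cowen function $\kappa$ such that $|\kappa|<1$ on a subset of $\T$ of positive measure. Suppose also that $g$ is not quadratic. Then every unitary operator which carries $T_f$ to $T_g$ belongs to $\cI(f,g)$. In particular, $T_f\cong T_g$ if and only if $f\approx g$.
\end{Theorem}

If $f$ itself is not quadratic, we can take $g=f$, and Theorem \ref{commutant} then gives all reducing subspaces of $T_f$. Example \ref{ex-convex} shows that the hypothesis on $\kappa$ cannot be dropped. Example \ref{ex-shift} shows the same for the hypothesis on $g$.

For $u\in L^\infty$ put $H_u=P_-M_u|H^2$ and $D_u=P_-M_u|H^2_-$. Let $\rho=(1-|\kappa|^2)^{1/2}$, and define
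$$J:H^2_-\to L^2\oplus H^2,\qquad Jx=(\rho x,\,P(\kappa x)).$$
Then $\|Jx\|^2=\|x\|^2-\|D_\kappa x\|^2$. Unless $\kappa$ is a unimodular constant, $\kappa^n\to0$ locally uniformly in $\D$. Hence $D_\kappa^n=D_{\kappa^n}\to0$ strongly, and
\begin{equation}\label{energy}
\|x\|^2=\sum_{n\geqslant0}\|JD_\kappa^nx\|^2.
\end{equation}
Under the hypothesis of the theorem $J$ is injective, since a nonzero function in $H^2_-$ cannot vanish on a set of positive measure. For $\xi=(\xi^1,\xi^2)\in L^2\oplus H^2$ put $\pi\xi=\xi^1$ and $L\xi=\kappa\xi^1-\rho\xi^2$, so that
\begin{equation}\label{recursion}
\pi JD_\kappa=LJ.
\end{equation}

\begin{Lemma}\label{unique}
Let $\kappa$ be as in Theorem \ref{hypo}. Suppose that $\xi_0,\xi_1,\dots$ belong to the closure of the range of $J$, and that
$$\xi_0=0,\qquad\pi\xi_{n+1}=L\xi_n,\qquad\sum_n\|\xi_n\|^2<\infty.$$
Then $\xi_n=0$ for all $n$.
\end{Lemma}

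\begin{proof}
Define $s_n\in H^2$ by $s_0=0$ and $s_{n+1}=\kappa s_n+\xi_{n+1}^2$. By induction,
$$\xi_{n+1}=(-\rho s_n,\ s_{n+1}-\kappa s_n).$$
The range of $J$ is orthogonal to every pair $(\rho u,\kappa u)$ with $u\in H^2$. For $\xi_{n+1}$ this says that $T_\kappa^*s_{n+1}=s_n$. It follows that $\|\xi_{n+1}\|^2=\|s_{n+1}\|^2-\|s_n\|^2$, and so $(s_n)$ is bounded.

Let $y$ be the weak limit of a subsequence of $(\ov\kappa^{\,j}s_j)$. Then $y=0$ where $|\kappa|<1$, and along this subsequence $\ov\kappa^{\,j-n}s_j\to\kappa^ny$ weakly for each $n$. Since $s_n=P(\ov\kappa^{\,j-n}s_j)$, we get $s_n=P(\kappa^ny)$. For $n=0$ this shows that $y\in H^2_-$. As $y$ vanishes on a set of positive measure, $y=0$, and all $s_n$ are zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hypo}]
Put $H=H_{\ov f}$ and $h=f-\kappa\ov f\in H^\infty$. Then $H_f=D_\kappa H$, and
\begin{equation}\label{selfcomm}
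T_f^*T_f-T_fT_f^*=H^*H-H_f^*H_f=(JH)^*JH.
\end{equation}
Computing $H_{|f|^2}$ in two ways gives $H_fT_f^*+D_fH=HT_f+D_f^*H_f$, that is,
\begin{equation}\label{koszul}
HT_f=D_\kappa HT_f^*-NH,\qquad N:=D_f^*D_\kappa-D_f.
\end{equation}
For $x\in H^2_-$ we have $Nx=-hx+P(hx)-P_-\big(\ov fP(\kappa x)\big)$. Also $h=\rho^2f-\kappa\ov h$, so that $P(hx)=P(\rho f\cdot\rho x)-T_h^*P(\kappa x)$. These two formulas show that $\pi JN=\rho N=L_0J$ for a bounded operator $L_0$. Together with \eqref{recursion} and \eqref{koszul}, this gives
\begin{equation}\label{intrinsic}
\pi\,JHT_f=L\,JHT_f^*-L_0\,JH.
\end{equation}

Now let $UT_f=T_gU$, with $U$ unitary. Then $T_g$ is hyponormal. Choose a Cowen function $\kappa'$ of $g$, and let $H',J',N'$ be the corresponding operators. They satisfy \eqref{selfcomm} and \eqref{koszul}. The function $\kappa'$ is not a unimodular constant. Otherwise $J'=0$, so that $JH=0$, $H_{\ov f}=H_f=0$, and $f$ would be constant.

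We claim that
\begin{equation}\label{dense}
\{(H'u,\,H'T_g^*u):u\in H^2\}\ \text{ is dense in }H^2_-\oplus H^2_-.
\end{equation}
Since $H'T_g^*=H_{\ov g^2}-D_{\ov g}H'$, it suffices to consider the pairs $(H_{\ov g}u,H_{\ov g^2}u)$. If $(x,y)$ is orthogonal to all of them, then $\ov x\,\ov g+\ov y\,\ov g^{\,2}\in H^2$. After multiplication by a suitable outer function, this is a relation of the form \eqref{quadratic}. As $g$ is not quadratic, $x=y=0$.

By \eqref{selfcomm} and \eqref{dense}, there is an isometry $V$ from the closure of the range of $J'$ into the closure of the range of $J$ such that $VJ'H'U=JH$. Substitute this in \eqref{intrinsic} and use \eqref{koszul} for $g$. We obtain
$$\pi VJ'(D_{\kappa'}y-N'x)=LVJ'y-L_0VJ'x$$
for the pairs $(x,y)$ in \eqref{dense}, and hence for all pairs. With $x=0$ this reads $\pi VJ'D_{\kappa'}=LVJ'$. So for each $u\in H^2$ the vectors
$$\xi_n=VJ'D_{\kappa'}^nH'Uu-JD_\kappa^nHu$$
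satisfy the hypotheses of Lemma \ref{unique}, and they all vanish.

By \eqref{energy}, $\|H'Uu\|=\|Hu\|$. Thus there is an isometry $R$ of $H^2_-$ with $RH'U=H$, and $VJ'D_{\kappa'}^n=JD_\kappa^nR$ for all $n$. The cases $n=0$ and $n=1$, with the injectivity of $J$, give $RD_{\kappa'}=D_\kappa R$. In particular $RH_gU=H_f$. Comparing \eqref{koszul} for $f$ and for $g$, we now find that $NR=RN'$.

Put $\Delta=R^*D_fR-D_g$. The identity $R^*NR=N'$ says that $\Delta=\Delta^*D_{\kappa'}$. Taking adjoints and substituting, we get $\Delta=D_{\kappa'}^*\Delta D_{\kappa'}$. Since $D_{\kappa'}^n\to0$ strongly, $\Delta=0$.

Consider the isometry $W=U^*\oplus R$ of $L^2=H^2\oplus H^2_-$. We have shown that
$$W(Uu+gUv)=u+fv,\qquad W^*M_fW=M_g.$$
These two identities give \eqref{form}, and Theorem \ref{four} completes the proof.
\end{proof}

\begin{Question}
Which unitary equivalences occur among hyponormal Toeplitz operators with an inner Cowen function, or with a quadratic symbol? If $T_f$ is neither hyponormal nor cohyponormal, is there an independence condition, like the failure of \eqref{quadratic}, under which $T_f$ alone determines $f$ up to $\approx$?
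\end{Question}

\end{document}
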